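\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Sn}{\mathcal{S}_n}
\newcommand{\T}{\mathcal{T}}
\newcommand{\AEE}{\mathrm{A_{EE}}}
\newcommand{\ANN}{\mathrm{A_{NN}}}
\newcommand{\AEN}{\mathrm{A_{EN}}}
\newcommand{\ANE}{\mathrm{A_{NE}}}
\newcommand{\CEE}{\mathrm{C_{EE}}}
\newcommand{\CNN}{\mathrm{C_{NN}}}
\newcommand{\pat}[2]{(#1\text{-}#2)}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\wex}{wex}

\title{Permutation tableaux and a local rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Steingr\'{\i}msson and Williams proved that the zig-zag map is a
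bijection from permutation tableaux to permutations, and that it
translates the numbers of $0$'s, $1$'s and $2$'s into numbers of
alignments and crossings. We give a short, self-contained proof. It
rests on one rule, which decides the entry of a box from the two paths
that enter it. The rule is a restatement of the condition defining the
tableaux, and it yields injectivity and surjectivity together. We then
derive the form of the theorem that involves permutation patterns, by
a single insertion procedure.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give a simple proof of the main theorem
of Steingr\'{\i}msson and Williams \cite{SW}, which matches the content
of a permutation tableau with statistics of a permutation.

Let $Y$ be a Young diagram placed in the northwest corner of a
$k\times(n-k)$ rectangle, where $n\ge1$. A filling of $Y$ with $0$'s
and $1$'s is a \emph{permutation tableau} if
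\begin{enumerate}
\item there is a $1$ in each of the $n-k$ columns, and
\item every $0$ has only $0$'s to its left in its row, or only $0$'s
above it in its column.
\end{enumerate}
Rows may be empty. The boxes of the rectangle outside $Y$ are regarded
as holding $2$'s. An example is shown on the left of
Figure~\ref{fig}.

\begin{figure}[h]
\[
\begin{array}{c|cccc}
 &8&7&6&4\\ \hline
1&1&1&0&0\\
2&0&0&1&0\\
3&1&1&1&1\\
5&0&0&1&
\end{array}
\qquad\qquad
\begin{array}{c|cccc}
 &8&7&6&4\\ \hline
1&(5,7)&(1,5)&(1,\underline2)&(1,\underline3)\\
2&(\underline4,7)&(\underline4,5)&(2,4)&(2,\underline3)\\
3&(7,8)&(5,7)&(4,5)&(3,4)\\
5&(\underline6,8)&(\underline6,7)&(5,6)&
\end{array}
\]
\caption{A permutation tableau with $k=4$, $n=8$ and its row and
column labels (left), and the east and south pipes of its boxes
(right).}
\label{fig}
\end{figure}

The map $\Phi$ from these tableaux to permutations goes back to
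Postnikov, who treats it in \cite[Sections 19--20]{Po} by means of
pipe dreams and Bruhat intervals. The proof in \cite{SW} that $\Phi$ is
a bijection deletes columns from the right and tracks the ``relative
fixed points'' that appear. The statistics are then obtained from a
study of the edges shared by two paths, together with an identity of
Corteel \cite{Co}. Burstein \cite{Bu} recovers a tableau from its
permutation by deleting columns from the left, each column being read
off a sequence of left-to-right maxima. He also counts the $0$'s
directly, and quotes \cite{SW} for the $1$'s. Corteel,
Josuat-Verg\`es and Kim \cite{CJK} give a diagrammatic proof of
Corteel's identity. For other bijections and a recent generalization,
see \cite{CN,CKMN}.

Our main simplification is in the bijection. We draw Postnikov's pipes
and observe that condition (2) says exactly this: \emph{a box holds a
$0$ if and only if one of its two pipes is already heading straight
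for its exit.} A permutation prescribes the exits, so it forces the
entries one at a time. The forced filling has the required permutation
because no pipe can overshoot its exit. We need no operation on
permutations, no reduced words, and no prior count of the tableaux.
The nearest precedents we know for such a rule are Viennot's
exchange-deletion algorithm \cite{Vi}, which inverts a different
bijection box by box, and an algorithm of Selig, Smith and
Steingr\'{\i}msson \cite[Algorithm~4.2]{SSS}. The latter traces one
path at a time. Two of its clauses act as our rule does on a path that
has reached its target row or column, and the others consult further
entries of the column.

Sections \ref{sec-bij} and \ref{sec-stat} contain the whole proof of
the main theorem (Theorem~\ref{main}). The count of $0$'s there is
Burstein's argument. The count of $1$'s sorts the boxes of the
rectangle into four classes, using the lemma of de M\'edicis and
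Viennot \cite{MV} that is also used in \cite{CJK}. In Sections
\ref{sec-pat} and \ref{sec-psi} we reprove the results of \cite{SW}
on their second bijection, which passes to permutation patterns. No
result from the literature is assumed anywhere.

\section{The bijection $\Phi$ and its inverse}\label{sec-bij}

The southeast border of $Y$ is a path of $n$ steps from the northeast
corner of the rectangle to its southwest corner. Number the steps
$1,\dots,n$ in this order. Let $E$ be the set of vertical steps and $N$
the set of horizontal steps, and label each row and each column by the
step that it contains or ends on. Row labels increase downwards, and
column labels increase to the left. The box $(i,j)$ of the rectangle,
with $i\in E$ and $j\in N$, belongs to $Y$ exactly when $i<j$. The
diagram $Y$ is determined by $E$, which can be any $k$-subset of
$[n]=\{1,\dots,n\}$.

Let $\T$ be any filling of $Y$ with $0$'s and $1$'s. From step $v$ we
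send \emph{pipe $v$} into $Y$. It moves west and north, going straight
through each $0$ and turning at each $1$. Every box is entered by two
different pipes: its \emph{east pipe}, through its east side, and its
\emph{south pipe}, through its south side. There are $n$ \emph{exits}:
exit $i\in E$ is the left end of row $i$, and exit $j\in N$ is the top
of column $j$. Each is used by one pipe. We define the permutation
$\sigma=\Phi(\T)\in\Sn$ by
\[
\sigma(x)=\text{the pipe that leaves by exit }x.
\]
Followed backwards from exit $x$, this pipe runs to the leftmost $1$
of row $x$, or the topmost $1$ of column $x$, if there is one, and
then zig-zags southeast to step $\sigma(x)$. So $\Phi$ is the map of
\cite{SW}. For the tableau in Figure~\ref{fig} it gives $74836215$.

A \emph{weak excedance bottom} of $\sigma$ is an $i$ with
$\sigma(i)\ge i$, and $\sigma(i)$ is then a \emph{weak excedance top}.
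We write $\wex\sigma$ for the number of such $i$.

\begin{lemma}\label{restate}
Let $\T$ be a filling of $Y$ and let $\sigma=\Phi(\T)$. Condition
\textup{(1)} holds if and only if $E$ is the set of weak excedance
bottoms of $\sigma$. Condition \textup{(2)} holds if and only if every
box $(i,j)$ of $Y$ obeys the rule
\begin{equation}\tag{$\mathrm R_\sigma$}\label{rule}
\text{the entry is }0\iff
\text{the east pipe is }\sigma(i)\text{ or the south pipe is }\sigma(j).
\end{equation}
\end{lemma}

\begin{proof}
Pipe $v$ starts in or below row $i$ exactly when $v\ge i$, and in or
to the right of column $j$ exactly when $v\le j$. Pipes move only
north and west, so $\sigma(i)\ge i$ for $i\in E$ and $\sigma(j)\le j$
for $j\in N$. Moreover $\sigma(j)=j$ exactly when pipe $j$ never turns,
that is, when column $j$ has no $1$. This proves the first claim.

The east pipe of $(i,j)$ leaves by exit $i$ exactly when it does not
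turn from here on, that is, when this box and all boxes to its left
hold $0$'s. Likewise the south pipe leaves by exit $j$ exactly when
this box and all boxes above it hold $0$'s. So the implication
$\Leftarrow$ in \eqref{rule} always holds, and the implication
$\Rightarrow$ is condition (2).
\end{proof}

\begin{theorem}\label{bij}
The map $\Phi$ is a bijection from the permutation tableaux of shape
$Y$ to the permutations in $\Sn$ whose set of weak excedance bottoms
is $E$.
\end{theorem}

\begin{proof}
Let $\sigma$ be such a permutation. The east and south pipes of a box
depend only on the entries in lower rows and the entries to its right.
Hence exactly one filling $\T$ obeys \eqref{rule}: we are forced to it
if we fill the rows from bottom to top, each from right to left. By
Lemma~\ref{restate}, it suffices to show that $\Phi(\T)=\sigma$.

Let $i\in E$. Since $\sigma(i)\ge i$, pipe $\sigma(i)$ starts in or
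below row $i$. Suppose that it enters a box $(i,j)$ of that row. If it
is the east pipe, the rule puts a $0$ there. If it is the south pipe,
neither alternative in the rule holds, so the rule puts a $1$ there.
In both cases the pipe leaves the box going west. Thus it never gets
above row $i$, and its exit $f(i)$ satisfies $f(i)\in E$ and
$f(i)\ge i$. As $f\colon E\to E$ is injective, it is the identity.

In the same way, for $j\in N$, pipe $\sigma(j)$ starts to the right of
column $j$ and leaves any box of that column going north. So its exit
$g(j)$ satisfies $g(j)\in N$ and $g(j)\le j$, and $g$ is the identity
too.
\end{proof}

\begin{example}
Take $\sigma=74836215$, so that $E=\{1,2,3,5\}$. The first box to be
filled is $(5,6)$, with east pipe $5$ and south pipe $6$. Since
$5\ne\sigma(5)$ and $6\ne\sigma(6)$, it gets a $1$, which sends pipe
$6$ west. Now $6=\sigma(5)$, so the rest of the row gets $0$'s. The
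right side of Figure~\ref{fig} shows the whole computation, with the
pipe that forces each $0$ underlined.
\end{example}

\section{Alignments, crossings and the entries of a tableau}
\label{sec-stat}

The following statistics are due to Corteel \cite{Co}. The first four
count \emph{alignments} and the last two count \emph{crossings}.

\begin{definition}
For $\sigma\in\Sn$ and $i\in[n]$, let
\begin{align*}
\AEE(i)&=\{j: j<i\le\sigma(i)<\sigma(j)\},&
\ANN(i)&=\{j: \sigma(j)<\sigma(i)<i<j\},\\
\AEN(i)&=\{j: j\le\sigma(j)<\sigma(i)<i\},&
\ANE(i)&=\{j: \sigma(i)<i<j\le\sigma(j)\},\\
\CEE(i)&=\{j: j<i\le\sigma(j)<\sigma(i)\},&
\CNN(i)&=\{j: \sigma(i)<\sigma(j)<i<j\}.
\end{align*}
When no argument is shown, $\AEE$ means $\sum_i|\AEE(i)|$, and
similarly for the others.
\end{definition}

\begin{theorem}[Steingr\'{\i}msson--Williams \cite{SW}]\label{main}
Let $T(k,a,b,c)$ consist of the permutation tableaux in the
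$k\times(n-k)$ rectangle that have $a$ zeros, $b$ ones and $c$ twos.
Let $M(k,a,b,c)$ consist of the $\sigma\in\Sn$ with $\wex\sigma=k$ and
\[
a=\AEE+\ANN+\AEN,\qquad b=\CEE+\CNN+(n-k),\qquad c=\ANE.
\]
Then $\Phi$ is a bijection from $T(k,a,b,c)$ to $M(k,a,b,c)$, and the
weak excedance bottoms of $\Phi(\T)$ are the labels of the vertical
steps of the border of $\T$.
\end{theorem}

In view of Theorem~\ref{bij}, only the three formulas remain to be
checked. In the rest of this section $E$ is the set of weak excedance
bottoms of $\sigma$, its size is $k$, and $N$ is its complement.

\begin{prop}[cf.\ Burstein \cite{Bu}]\label{zeros}
If $\T$ is a permutation tableau and $\sigma=\Phi(\T)$, then $\T$ has
$\AEE+\ANN+\AEN$ zeros.
\end{prop}

\begin{proof}
Remove the boxes of $Y$ one at a time, always at a southeast corner.
At each stage list the pipes in the order in which they meet the
current border, from northeast to southwest. Removing a $1$ does not
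change the list, and removing a $0$ swaps its two pipes, which are
adjacent in the list. The first list is $1\,2\cdots n$. The last is the
word $w$ made of the $\sigma(j)$ with $j\in N$, followed by the
$\sigma(i)$ with $i\in E$, each part in increasing order of the index.

No pair is swapped twice. Indeed, by (2), one of the two pipes at a
$0$ continues straight along its row or column to the exit, while the
other leaves that row or column for good. So the number of $0$'s is
the number of inversions of $w$. The inversions within the first part
of $w$ are counted by $\ANN$, those within the second part by $\AEE$,
and those between the parts by $\AEN$.
\end{proof}

For $v\in[n]$, put $h(v)=\#\{l:\sigma(l)<v<l\}$. Of the $v-1$ values
less than $v$, exactly $h(v)$ stand to the right of place $v$. The
other $v-1-h(v)$ stand in the first $v$ places, and so, as in
\cite{MV},
\begin{equation}\label{balance}
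\#\{l: l\le v\le\sigma(l)\}=h(v)+1.
\end{equation}
Comparing $\sigma(l)$ with $\sigma(v)$, in \eqref{balance} when
$v\in E$ and in the definition of $h$ when $v\in N$, we get
\begin{equation}\label{split}
h(v)=\begin{cases}
|\AEE(v)|+|\CEE(v)|&\text{if }v\in E,\\
|\ANN(v)|+|\CNN(v)|&\text{if }v\in N.
\end{cases}
\end{equation}

\begin{lemma}[Corteel \cite{Co}]\label{total}
For every $\sigma\in\Sn$,
\[
k(n-k)=\ANE+(\AEE+\CEE)+(\ANN+\CNN+n-k)+\AEN.
\]
\end{lemma}

\begin{proof}
Each pair $(i,j)\in E\times N$ satisfies exactly one of
\[
j<i,\qquad \sigma(j)<i<j,\qquad i\le\sigma(j)<\sigma(i),\qquad
\sigma(i)<\sigma(j).
\]
The first class has size $\ANE$ and the last has size $\AEN$. The
second has size $\sum_{i\in E}h(i)$, which is $\AEE+\CEE$ by
\eqref{split}. By \eqref{balance}, the third has size
$n-k+\sum_{j\in N}h(\sigma(j))$. This last sum counts the pairs
$(j,l)$ with $j\in N$ and $\sigma(l)<\sigma(j)<l$. Of these, $\ANN$
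have $j<l$ and $\CNN$ have $l<j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The $2$'s occupy the boxes $(i,j)\in E\times N$ with $j<i$, so there
are $\ANE$ of them. Proposition~\ref{zeros} counts the $0$'s. The
$1$'s fill the rest of the $k(n-k)$ boxes, so by Lemma~\ref{total}
there are $\CEE+\CNN+n-k$ of them. The theorem now follows from
Theorem~\ref{bij}, applied to each $k$-subset $E$ of $[n]$.
\end{proof}

\section{Descents and patterns}\label{sec-pat}

Write $\pi\in\Sn$ as a word. A \emph{descent} is a pair $yx$ of
adjacent letters with $y>x$. Its \emph{top} is $y$ and its
\emph{bottom} is $x$, and $\des\pi$ is the number of descents. A
descent $yx$ and a third letter $z$ form an occurrence of one of six
patterns:
\[
\begin{array}{l|ccc}
 & z<x & x<z<y & y<z\\ \hline
z\text{ left of }yx & \pat{1}{32}&\pat{2}{31}&\pat{3}{21}\\
z\text{ right of }yx & \pat{32}{1}&\pat{31}{2}&\pat{21}{3}
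\end{array}
\]
We write $\pat{2}{31}\pi$ for the number of occurrences of
$\pat{2}{31}$ in $\pi$, and so on. If $B$ is the set of descent bottoms
and $D$ the set of descent tops, the two outer columns give
\begin{equation}\label{outer}
\pat{1}{32}\pi+\pat{32}{1}\pi=\sum_{x\in B}(x-1),\qquad
\pat{3}{21}\pi+\pat{21}{3}\pi=\sum_{y\in D}(n-y).
\end{equation}
In the middle column we say that the descent \emph{embraces} $z$. The
\emph{right embracing number} of $z$ is the number of descents to its
right that embrace it, and the \emph{left embracing number} is defined
likewise. Summed over $z$, these give $\pat{2}{31}\pi$ and
$\pat{31}{2}\pi$, respectively.

\section{The second bijection}\label{sec-psi}

We construct the inverse of the bijection $\Psi$ of \cite{SW}. The
data we use are those of \cite{SW}, in the tradition of
\cite{FZ,CSZ,Co}, and the insertion is a form of the one of
Fran\c{c}on and Viennot \cite{FV}. The saving is that we need only one
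direction of each encoding.

Given $\sigma\in\Sn$, with $E$, $N$ and $h$ as above, note that
$1\in E$ and $n\in\sigma(E)$, and put
\begin{gather*}
B=\{i-1: i\in E,\ i\ne1\},\qquad D=\{w+1: w\in\sigma(E),\ w\ne n\},\\
r_v=|\CEE(v)|+|\CNN(v)|\qquad(v\in[n]).
\end{gather*}
Then $|B|=|D|=k-1$. By \eqref{split} we have $r_v\le h(v)$, and by
\eqref{balance},
\begin{equation}\label{height}
\#\{x\in B:x<v\}-\#\{y\in D:y\le v\}
=\#\{i\in E: i\le v\}-1-\#\{i\in E:\sigma(i)<v\}=h(v).
\end{equation}

We build a word by inserting the letters $v=1,\dots,n$ in turn,
keeping some of them marked. Marked letters are counted from the right.
\begin{itemize}
\item If $v\in D$, put $v$ just before the $(r_v+1)$-st marked letter,
and erase that mark.
\item If $v\notin D$, put $v$ just before the $r_v$-th marked letter,
or at the end if $r_v=0$.
\item In either case, mark $v$ if $v\in B$.
\end{itemize}
By \eqref{height}, the number of marks before step $v$ is $h(v)+1$ if
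$v\in D$ and $h(v)$ otherwise, so the step can be carried out. After
it, $h(v)$ letters other than $v$ are marked, and $r_v$ of them lie to
the right of $v$. Call the final word $\Theta(\sigma)$.

\begin{example}
For $\sigma=162593847$ we have $B=\{1,3,4,6\}$, $D=\{2,6,7,9\}$,
$r_5=2$, $r_6=r_8=1$, and $r_v=0$ otherwise. The successive words are
\[
\bar1,\quad 21,\quad 21\bar3,\quad 21\bar3\bar4,\quad
215\bar3\bar4,\quad 215\bar63\bar4,\quad 215\bar6374,\quad
2158\bar6374,\quad 215896374.
\]
\end{example}

\begin{theorem}[cf.\ \cite{SW}]\label{psi}
The map $\Theta\colon\Sn\to\Sn$ is a bijection. The permutation
$\pi=\Theta(\sigma)$ has descent bottoms $B$, descent tops $D$ and
right embracing numbers $r_v$. Moreover, with $d=\des\pi$, we have
$d=\wex\sigma-1$ and
\begin{align*}
\pat{2}{31}\pi&=\CEE+\CNN,&
\pat{1}{32}\pi+\pat{32}{1}\pi-\tbinom d2&=\ANE,\\
\pat{31}{2}\pi&=\AEE+\ANN,&
\pat{3}{21}\pi+\pat{21}{3}\pi-\tbinom d2&=\AEN,
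\end{align*}
where the right-hand sides refer to $\sigma$.
\end{theorem}

\begin{proof}
Since $|B|=|D|$, every mark is eventually erased. Nothing is inserted
just before an unmarked letter, so if $y$ erases the mark of $x$, then
$yx$ is a descent of $\pi$. Conversely, if $yx$ is a descent, then $y$
was inserted just before $x$. Hence $x$ was marked, and the letter that
erased the mark is its final left neighbor $y$. So the descent bottoms
form $B$, the descent tops form $D$, and $d=k-1$.

The descents embracing $v$ are therefore those whose bottom is less
than $v$ and is still marked after step $v$. Thus $v$ has right
embracing number $r_v$ and left embracing number $h(v)-r_v$. Summing
over $v$ and using \eqref{split} gives the two identities on the left.
Next, $\ANE$ counts the pairs $j<i$ with $j\notin E$ and $i\in E$,
while $\AEN$ counts the pairs $w<z$ with $w\in\sigma(E)$ and
$z\notin\sigma(E)$. As $\binom k2=\binom d2+d$, we get
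\begin{align*}
\ANE&=\sum_{i\in E}(i-1)-\binom k2=\sum_{x\in B}(x-1)-\binom d2,\\
\AEN&=\sum_{w\in\sigma(E)}(n-w)-\binom k2=\sum_{y\in D}(n-y)-\binom d2.
\end{align*}
By \eqref{outer}, these are the two identities on the right.

Finally, $\pi$ determines $B$, $D$ and the $r_v$, and hence also $E$,
$N$, $\sigma(E)$ and $\sigma(N)$. For $i\in E$, the value $\sigma(i)$
is the $(r_i+1)$-st smallest of the elements of $\sigma(E)$ that are
at least $i$ and do not stand to the right of place $i$. This
determines $\sigma$ on $E$, from right to left. For $j\in N$, the
value $\sigma(j)$ is the $(r_j+1)$-st largest of the elements of
$\sigma(N)$ that are less than $j$ and do not stand to the left of
place $j$. This determines $\sigma$ on $N$, from left to right. So
$\Theta$ is injective, and therefore bijective.
\end{proof}

The last paragraph of the proof is the recipe by which \cite{SW}
defines $\Psi(\pi)$, so $\Psi$ is well defined and equals
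$\Theta^{-1}$. Combining Theorems \ref{main} and \ref{psi} gives the
pattern form of the main theorem.

\begin{corollary}[Steingr\'{\i}msson--Williams \cite{SW}]
The map $\Theta\circ\Phi$ is a bijection from $T(k,a,b,c)$ to the set
of $\pi\in\Sn$ with $\des\pi=k-1$ and
\begin{align*}
a&=\pat{31}{2}\pi+\pat{21}{3}\pi+\pat{3}{21}\pi-\tbinom{\des\pi}2,\\
b&=\pat{2}{31}\pi+n-1-\des\pi,\\
c&=\pat{1}{32}\pi+\pat{32}{1}\pi-\tbinom{\des\pi}2.
\end{align*}
\end{corollary}

\section{Further remarks}

\begin{enumerate}
\item The proof of Theorem~\ref{bij} uses only the weak inequalities
$\sigma(i)\ge i$ on $E$ and $\sigma(j)\le j$ on $N$. It therefore also
shows that $\Phi$ is a bijection from the fillings of $Y$ satisfying
condition (2) alone to the permutations satisfying these inequalities.
This is Postnikov's correspondence \cite{Po} between Le-diagrams and
decorated permutations.
\item Theorem~\ref{main} concerns the number of $1$'s, which we found
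by subtraction. The longer argument in \cite{SW} assigns a particular
crossing to each $1$ that is not topmost in its column. We have not
reproved that assignment, which the theorem does not need.
\end{enumerate}

\end{document}
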